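\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{note}{Note}
\newcommand{\F}{\mathbb F}
\newcommand{\code}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Stopping Distance and Stopping Redundancy of Projective Geometry Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lines of $\PG(m,q)$, $q=p^h$, are the parity checks of a classical $p$-ary code of length $n$ and minimum distance $d$. In binary planes, these checks let the iterative decoder correct any $d-1$ erasures. We show that this fails in every characteristic $p\ge7$ and every dimension $m\ge2$. For $h\ge2$, we construct stopping sets of size $(2-3/p)q^{m-1}$, which is below $d$ by more than $q^{m-1}/p$. In the plane, these are smaller than all previously known sets without tangents. We then prove that the stopping redundancy is $n^{O(\log^2p)}$ for all $m$ and $q$. It is thus polynomial in every fixed characteristic, whereas the known general bounds are exponential in $d$. The method also applies beyond the minimum distance: with $n^{O(\log^2q)}$ checks, iterative decoding matches maximum-likelihood decoding on all patterns of at most $2q^{m-1}+2$ erasures.
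\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{odes} from finite geometries are among the best-known structured codes with sparse parity-check matrices~\cite{klf}. On an erasure channel, they can be decoded by repeatedly solving a check that has a single unknown. This process halts exactly when the remaining erasures form a \emph{stopping set}~\cite{di}.

Schwartz and Vardy~\cite{sv} introduced the \emph{stopping redundancy}, the least number of checks with which the process corrects every pattern of fewer than $d$ erasures. They asked for its value for well-known structured codes. The general upper bounds of~\cite{sv,hs} are exponential in $d$. The parameter was extended in~\cite{ysbk} to patterns of $d$ or more erasures.

For the code checked by the lines of a projective space, two questions arise. Do the lines themselves suffice? If they do not, how many checks are needed?

For $\PG(2,q)$ with $q$ even, the lines suffice, because the smallest stopping sets and the supports of minimum-weight codewords are both hyperovals~\cite{kv}. Further binary cases are treated in~\cite{xf}. For odd $q$, the stopping sets of the plane are studied by geometers as \emph{sets without tangents}. Blokhuis, Seress and Wilbrink~\cite{bsw} proved that they have at least $q+\frac14\sqrt{2q}+2$ points, and they constructed examples with $2q-2$ points for $q\ge7$. These show that the lines do not suffice when $q\ge7$ is prime.

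For a proper power $q$ of an odd prime $p$, the smallest known examples have been supports of codewords, with $2q-(q-p)/(p-1)$ points~\cite{lsv,vdv}. They therefore do not decide the first question. Recent constructions~\cite{hn,dover} concern sizes close to $2q$. On the second question, we know of no bound for odd $q$ other than the general exponential ones.

In this work, we answer the first question in the negative for every $p\ge7$, by lifting a stopping set from a subplane. For the second question, we show that linear combinations of $O(\log^2p)$ lines always suffice. This gives polynomial stopping redundancy in every fixed characteristic. We do not obtain the exact value of either parameter, and the first question remains open for $p=3$ and $p=5$.

Section~\ref{sec:pre} fixes the terminology and lists the results that we quote. Small stopping sets are constructed in Section~\ref{sec:dist}, and the redundancy bounds are proved in Section~\ref{sec:red}. Section~\ref{sec:num} gives numerical values, and Section~\ref{sec:con} lists the remaining problems.

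\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
Throughout, $p$ is a prime, $q=p^h$ and $m\ge2$. The space $\PG(m,q)$ has
\[
n=\frac{q^{m+1}-1}{q-1}\ \text{ points, with }\ \theta=\frac{q^m-1}{q-1}
\]
lines through each point. Let $H$ be its incidence matrix over $\F_p$, with rows indexed by lines and columns by points. Let $\code=\code(m,q)$ be the null space of $H$, and let $d$ be its minimum distance.

Given a point set $\cS$, a \emph{$k$-secant} is a line that contains exactly $k$ points of $\cS$. A $1$-secant is a \emph{tangent}. We call $2$-secants and $3$-secants \emph{short}.

We quote two bounds on $d$. Bagchi and Inamdar~\cite{bi} proved that
\begin{equation}\label{eq:lower}
d\ge 2\theta\left(1-\frac1p\right)+\frac2p .
\end{equation}
Lavrauw, Storme and Van de Voorde~\cite{lsv} proved that
\begin{equation}\label{eq:upper}
d\le q^{m-2}\left(2q-\frac{q-p}{p-1}\right).
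\end{equation}

\subsection{Stopping Sets and Stopping Redundancy}
\begin{define}[\cite{di,sv}]
A nonempty set $\cS$ of columns is a \emph{stopping set} of a matrix if no row has exactly one nonzero entry in $\cS$. The \emph{stopping distance} $s(\cdot)$ of the matrix is the least size of a stopping set.
\end{define}

Thus the stopping sets of $H$ are the nonempty point sets without tangents.

Call $\cS$ \emph{independent} if it contains the support of no nonzero codeword. The independent sets are the erasure patterns that maximum-likelihood (ML) decoding corrects. The next definition is the $p$-ary form of the one in~\cite{ysbk}, where independent stopping sets are called coverable.

\begin{define}
The \emph{$\ell$-th stopping redundancy} $\rho_\ell(\code)$ is the least number of rows in a parity-check matrix of $\code$ that has no independent stopping set of size at most $\ell$. The \emph{stopping redundancy} is $\rho(\code)=\rho_{d-1}(\code)$.
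\end{define}

Subsets of independent sets are independent. With such a matrix, the iterative decoder therefore corrects every ML-correctable pattern of at most $\ell$ erasures.

\section{Upper Bounds on Stopping Distance}\label{sec:dist}
\subsection{Lifting From a Subplane}
The following construction is modelled on the trace construction of Korchm\'aros--Mazzocca arcs by G\'acs and Weiner~\cite{gw}. It uses only the absence of tangents, so the initial set need not support a codeword.

\begin{lemma}\label{lem:lift}
Let $q$ be a proper power of a prime power $q_0$, and let $\cT$ be a nonempty set without tangents in $\PG(2,q_0)$. Then $\PG(2,q)$ has a nonempty set without tangents of size $(|\cT|-1)\,q/q_0$.
\end{lemma}
\begin{IEEEproof}
Choose coordinates so that $P=(1:0:0)$ belongs to $\cT$. Let $\Tr$ be the trace from $\F_q$ to $\F_{q_0}$. Define $\cS$ as the set of points $(x:y:z)$ such that
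\[
x\in\F_q,\quad (y,z)\in\F_{q_0}^2\setminus\{0\},\quad (\Tr x:y:z)\in\cT .
\]
Two such representatives of one point differ by a factor from $\F_{q_0}^*$, so the last condition is well defined. Each point of $\cT\setminus\{P\}$ gives $q/q_0$ points of $\cS$, all on one line through $P$. This gives the stated size. It also shows that every line through $P$ meets $\cS$ in a multiple of $q/q_0\ge2$ points.

Any other line has an equation $x=\alpha y+\beta z$. The map $(x:y:z)\mapsto(\Tr x:y:z)$ takes its points with $(y:z)\in\PG(1,q_0)$ bijectively onto the line
\[
x=\Tr(\alpha)\,y+\Tr(\beta)\,z
\]
of $\PG(2,q_0)$. The first line meets $\cS$ in as many points as the second meets $\cT$, and this number is not one.
\end{IEEEproof}

The passage to higher dimensions is the usual cone construction.

\begin{lemma}\label{lem:cone}
If $\cS$ has no tangents in $\PG(2,q)$, then $\PG(m,q)$ has a set without tangents of size $q^{m-2}|\cS|$.
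\end{lemma}
\begin{IEEEproof}
Take all points whose first three coordinates form a point of $\cS$. Consider a line through one of them. If it contains a point whose first three coordinates vanish, then its other $q$ points all belong to the set. Otherwise, it projects bijectively onto a line of the plane, which is not a tangent of $\cS$.
\end{IEEEproof}

\subsection{Separation From the Minimum Distance}
\begin{thm}\label{thm:dist}
Let $p\ge7$. Then $s(H)<d$ for all $h\ge1$ and $m\ge2$. If $h\ge2$, then
\[
s(H)\le\left(2-\frac3p\right)q^{m-1}<d-\frac{q^{m-1}}p .
\]
\end{thm}
\begin{IEEEproof}
We start from an instance of the two-conic example of~\cite{bsw}. Let $\cT$ consist of the affine points of the hyperbolas $xy=16$ and $xy=-9$ over $\F_p$. Since $p\ge7$, both constants are nonzero and they are distinct, so $|\cT|=2p-2$.

The line at infinity and the two axes miss $\cT$. Every other horizontal or vertical line meets each hyperbola once. A line $y=\lambda x+\mu$ with $\lambda\ne0$ meets $xy=b$ in the roots of a quadratic with discriminant $\mu^2+4\lambda b$. If this vanishes for $b=16$, then its value for $b=-9$ is $(5\mu/4)^2\ne0$. If it vanishes for $b=-9$, then its value for $b=16$ is $(5\mu/3)^2\ne0$. Hence $\cT$ has no tangents.

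For $h=1$, Lemma~\ref{lem:cone} gives $s(H)\le(2p-2)p^{m-2}$, while \eqref{eq:lower} gives $d\ge2p^{m-1}$.

For $h\ge2$, Lemmas~\ref{lem:lift} and~\ref{lem:cone} give $s(H)\le(2p-3)q^{m-1}/p$, while \eqref{eq:lower} gives $d>(2-2/p)q^{m-1}$.
\end{IEEEproof}

\begin{note}\label{note:11}
The plane $\PG(2,11)$ has a set without tangents of size $18$~\cite{bsw,vdv}. Using it as $\cT$ gives $s(H)\le\frac{17}{11}q^{m-1}$ for $p=11$ and $h\ge2$.
\end{note}

\section{Upper Bounds on Stopping Redundancy}\label{sec:red}
We show that every small independent stopping set is eliminated by a linear combination of few lines. The proof has two ingredients. First, the short lines already span all the equations on such a set. Second, short lines express every unknown through a few chosen unknowns in a few steps.

\subsection{Short Lines Suffice}
Given a vector $c\in\F_p^n$, call a line \emph{violated} if the entries of $c$ on it have a nonzero sum. We need an inequality of Sz\H{o}nyi and Weiner~\cite{sw}. A proof is included in the Appendix.

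\begin{lemma}\label{lem:sw}
Suppose that a vector violates exactly $W$ lines of $\PG(2,q)$, and that some point lies on exactly $v\le q/2$ of them. Then $W\ge v(q+1-v)$.
\end{lemma}

\begin{lemma}\label{lem:span}
Let $\cS$ be a stopping set of $H$ with $|\cS|\le2q^{m-1}+2$. A vector supported in $\cS$ that violates no short line is a codeword. In particular, if $\cS$ is independent, then the restrictions of the short lines to $\cS$ span $\F_p^{\cS}$.
\end{lemma}
\begin{IEEEproof}
Suppose that some line is violated. Choose one that contains the least number $k$ of points of $\cS$. Then $k\ge4$.

There are $(q^{m-1}-1)/(q-1)$ planes through this line. They partition the other points of $\cS$, of which there are at most $2q^{m-1}-2$. Hence one of these planes meets $\cS$ in a set $\cS'$ with
\begin{equation}\label{eq:section}
|\cS'|\le k+2q-2 .
\end{equation}

Let $W\ge1$ be the number of violated lines in this plane. For $x\in\cS'$, let $v_x$ be the number of them that pass through $x$. Each of the $q+1$ lines of the plane through $x$ contains another point of $\cS'$, and each violated one contains at least $k-1$ others. Therefore
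\[
(q+1)+(k-2)v_x\le|\cS'|-1 .
\]
Together with \eqref{eq:section}, this gives
\[
v_x\le1+\frac{q-2}{k-2}\le\frac q2 .
\]

By Lemma~\ref{lem:sw}, $W\ge v_x(q/2+1)$. Summing over $x\in\cS'$ and using $\sum_xv_x\ge kW$, we obtain
\[
|\cS'|\ge k\left(\frac q2+1\right)\ge k+2q ,
\]
which contradicts \eqref{eq:section}.

If $\cS$ is independent, it follows that only the zero vector of $\F_p^{\cS}$ is orthogonal to all the short lines. They therefore span $\F_p^{\cS}$.
\end{IEEEproof}

\subsection{Combinations of Few Lines}
Let $H^{[L]}$ be the matrix whose rows are all the linear combinations of at most $L$ rows of $H$. For $L\ge1$, it is a parity-check matrix of $\code$. There are at most $n^2$ lines, so it has at most $(pn^2)^L\le n^{3L}$ rows.

Every stopping set of $H$ has more than $\theta$ points, so only $\ell>\theta$ needs to be considered. Step~1 below resembles the cube-doubling argument of Babai and Szemer\'edi~\cite{bs} for finite groups.

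\begin{thm}\label{thm:red}
Let $\theta<\ell\le2q^{m-1}+2$, and put
\begin{gather*}
\delta=2\theta+1-\ell,\qquad r=1+\left\lceil126\ln\frac\theta\delta\right\rceil,\\
L=(r+15)(6r+7).
\end{gather*}
Then $H^{[L]}$ has no independent stopping set of size at most $\ell$. Consequently, $\rho_\ell(\code)\le n^{3L}$.
\end{thm}
\begin{IEEEproof}
Let $\cS$ be an independent stopping set of $H$ of size $N\le\ell$. It suffices to find a combination of at most $L$ lines whose restriction to $\cS$ is a unit vector.

Note that $N\le\ell\le2\theta$ and $1\le\delta\le\theta$. Suppose that a point of $\cS$ lies on $a$ $2$-secants and on $b$ lines that are not short. Counting the other points of $\cS$ gives
\[
N-1\ge a+2(\theta-a),\qquad N-1\ge\theta+2b .
\]
Hence every point of $\cS$ lies on at least $\delta$ $2$-secants and on more than $\theta/2$ short lines.

\emph{Step 1.} Draw $y_1,\dots,y_r$ independently and uniformly from $\cS$. For $x\in\cS$, put $X_0=\{x\}$. Obtain $X_i$ from $X_{i-1}$ by adding every point $z$ for which there is a $w\in X_{i-1}$ such that $\{w,z\}$ is the intersection of $\cS$ with a $2$-secant, or $\{w,z,y_i\}$ is its intersection with a $3$-secant. Then $|X_1|>\delta$.

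Condition on $y_1,\dots,y_{i-1}$, write $X=X_{i-1}$, and assume that $|X|\le\theta/8$. We claim that
\begin{equation}\label{eq:growth}
\mathbb P\left\{|X_i|\ge\tfrac98|X|\right\}\ge\tfrac17 .
\end{equation}
Each $w\in X$ lies on more than $3\theta/8$ short lines that contain no other point of $X$. If, for some $w$, at least $\theta/8$ of these are $2$-secants, then $|X_i|\ge2|X|$ for every choice of $y_i$.

Otherwise, each $w$ lies on more than $\theta/4$ such $3$-secants. These contain more than $\theta/2$ points of $\cS$ other than $w$. With probability more than $1/4$, the point $y_i$ is one of them, and then the third point of the line $wy_i$ is new. Different points $w$ give different new points, because the lines in question contain only one point of $X$. The number $g$ of new points obtained in this way satisfies $g\le|X|$ and $\mathbb E\,g>|X|/4$. Hence $\mathbb P\{g\ge|X|/8\}\ge1/7$, which proves \eqref{eq:growth}.

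Put $\phi_i=1/|X_i|$ if $|X_i|\le\theta/8$, and $\phi_i=0$ otherwise. By \eqref{eq:growth},
\[
\mathbb E\,\phi_i\le\left(\frac67+\frac17\cdot\frac89\right)\mathbb E\,\phi_{i-1}=\frac{62}{63}\,\mathbb E\,\phi_{i-1} .
\]
Since $\phi_1<1/\delta$, the choice of $r$ gives
\[
\mathbb E\,\phi_r\le\frac1\delta\,e^{-(r-1)/63}\le\frac\delta{\theta^2}.
\]

Call $x$ \emph{bad} if $|X_r|\le\theta/8$. By Markov's inequality, this has probability at most $\delta/(8\theta)$. The expected number of bad points is therefore at most $\delta/4$. Fix $y_1,\dots,y_r$ for which fewer than $\delta$ points are bad, and let $Y=\{y_1,\dots,y_r\}$.

\emph{Step 2.} Define a graph on $\cS$ by joining $w$ and $z$ if the line $wz$ is a $2$-secant, or a $3$-secant whose third point is in $Y$. The set $X_r$ grown from $x$ lies in the ball of radius $r$ about $x$. Every point has at least $\delta$ neighbours, so it has a neighbour that is not bad. Thus every ball of radius $r+1$ has more than $\theta/8$ points.

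Take a maximal family of pairwise disjoint balls of radius $r+1$. Since $N\le2\theta$, it has at most $15$ members. By maximality, every point of $\cS$ is within distance $2r+2$ of one of their centres. Let $Z$ consist of these centres and the points of $Y$, so that $1\le|Z|\le r+15$.

\emph{Step 3.} From now on, identify each line with its restriction to $\cS$, and let $e_x\in\F_p^{\cS}$ denote the unit vectors. For an edge $wz$ of the graph, the line $wz$ equals $e_w+e_z$, or $e_w+e_z+e_y$ with $y\in Y$. Following a path from $x$ to a centre, we can therefore write
\begin{equation}\label{eq:expr}
e_x=\pi(e_x)+u_x .
\end{equation}
Here $\pi(e_x)$ is supported in $Z$, and $u_x$ is a combination of at most $2r+2$ lines. Extend $\pi$ to a linear map $\F_p^{\cS}\to\F_p^{Z}$, choosing $\pi(e_x)=e_x$ and $u_x=0$ for $x\in Z$. This map is surjective.

By Lemma~\ref{lem:span}, the short lines span $\F_p^{\cS}$. Hence there are short lines $\Lambda_1,\dots,\Lambda_{|Z|}$ whose images under $\pi$ form a basis of $\F_p^Z$. Fix $z\in Z$ and write $e_z=\sum_j\lambda_j\pi(\Lambda_j)$. By \eqref{eq:expr},
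\[
e_z=\sum_{j=1}^{|Z|}\lambda_j\Bigl(\Lambda_j-\sum_{x\in\Lambda_j\cap\cS}u_x\Bigr).
\]
The right-hand side is a combination of at most
\[
|Z|\bigl(1+3(2r+2)\bigr)\le L
\]
lines, as required.
\end{IEEEproof}

\begin{cor}\label{cor:main}
With absolute implied constants, for all $m\ge2$ and $q=p^h$,
\[
\rho(\code)\le n^{O(\log^2p)},\qquad \rho_{2q^{m-1}+2}(\code)\le n^{O(\log^2q)} .
\]
\end{cor}
\begin{IEEEproof}
If $d-1\le\theta$, then $H$ itself proves the first bound. Otherwise, take $\ell=d-1$ in Theorem~\ref{thm:red}, which is admissible by \eqref{eq:upper}. The same inequality gives
\[
d\le2q^{m-1}-\frac{q^{m-1}}p+q^{m-2}.
\]
Since $\theta-q^{m-1}\ge q^{m-2}$, it follows that
\[
\delta>2\theta-d\ge(\theta-q^{m-1})+\frac{q^{m-1}}p\ge\frac\theta p .
\]
Hence $r=O(\log p)$ and $L=O(\log^2p)$.

For the second bound, take $\ell=2q^{m-1}+2$, and put $\theta'=\theta-q^{m-1}$. Then $\delta=2\theta'-1\ge\theta'$ and $\theta=q\theta'+1$. Thus $\theta/\delta\le q+1$, and $L=O(\log^2q)$.
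\end{IEEEproof}

\begin{note}
Suppose that $\ell\le2q^{m-1}+2$ and $\ell\le(2-\epsilon)\theta$ for a fixed $\epsilon>0$. Then $\theta/\delta\le1/\epsilon$, so Theorem~\ref{thm:red} bounds $\rho_\ell(\code)$ by a polynomial in $n$ whose degree does not depend on $p$. In binary planes, where $d=q+2$, this covers almost twice the minimum distance.
\end{note}

\section{Numerical Results}\label{sec:num}
Table~\ref{tbl} evaluates the bounds of Section~\ref{sec:dist} for several planes. The column for \eqref{eq:upper} is also the best previous upper bound on $s(H)$. The entries for $p=11$ use Note~\ref{note:11}. In every row, the new stopping set is smaller than the lower bound on $d$.

We do not tabulate Theorem~\ref{thm:red}. Its constants are not optimized, and its advantage over the general bounds is asymptotic.

\begin{table}[h]
\centering
\caption{Stopping distance and minimum distance for $\PG(2,q)$}
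\label{tbl}
\begin{tabular}{@{}rrrr@{}}
\toprule
$q$ & \begin{tabular}{@{}c@{}}New upper\\bound on $s(H)$\end{tabular} & \begin{tabular}{@{}c@{}}Lower bound\\\eqref{eq:lower} on $d$\end{tabular} & \begin{tabular}{@{}c@{}}Upper bound\\\eqref{eq:upper} on $d$\end{tabular}\\
\midrule
49 & 77 & 86 & 91\\
121 & 187 & 222 & 231\\
169 & 299 & 314 & 325\\
289 & 527 & 546 & 561\\
343 & 539 & 590 & 630\\
1331 & 2057 & 2422 & 2530\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:con}
In every characteristic $p\ge7$, the lines of $\PG(m,q)$ are not enough for iterative decoding up to the minimum distance. Combinations of $O(\log^2p)$ lines are enough in every characteristic, so the stopping redundancy is polynomial in the length for fixed $p$.

Several problems remain open. We have not determined the stopping distance for odd $q$, nor decided whether it equals $d$ for $p=3$ and $p=5$. When $p$ grows, our bound on the stopping redundancy is only quasi-polynomial, and we do not know whether its exponent can be made independent of $p$.

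\appendices
\section{Proof of Lemma~\ref{lem:sw}}
Let $c$ be the vector, and assume that $v\ge1$. As the line at infinity, take a line through the given point that is not violated. Choose affine coordinates in which this point corresponds to the slope $0$.

For $a,b\in\F_q$, let $\sigma(a,b)$ be the sum of $c$ on the line $y=ax+b$, including its point at infinity. Let $n_a$ be the number of $b$ with $\sigma(a,b)\ne0$. Then $n_0=v$ and $W\ge\sum_an_a$.

For $0\le j\le q-2$, define the polynomial
\[
M_j(T)=\sum_{(x,y)\in\F_q^2}c(x,y)\,(y-Tx)^j ,
\]
which has degree at most $j$. We use the convention $0^0=1$. In this range of $j$, we have $\sum_{b\in\F_q}b^j=0$, so the points at infinity do not contribute and
\[
M_j(a)=\sum_{b\in\F_q}\sigma(a,b)\,b^j\qquad\text{for all }a\in\F_q .
\]

Since $2v-2\le q-2$, we may form the matrix
\[
M(T)=\bigl(M_{i+j}(T)\bigr)_{0\le i,j<v} .
\]
Its determinant has degree at most $v(v-1)$. For $a\in\F_q$,
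\[
M(a)=\sum_{b\in\F_q}\sigma(a,b)\,w_bw_b^{\mathsf T},\qquad w_b=(1,b,\dots,b^{v-1})^{\mathsf T} .
\]

For $a=0$, the sum has exactly $v$ nonzero terms, and their vectors $w_b$ are linearly independent. Hence $M(0)$ is nonsingular and $\det M(T)\ne0$.

In general, $M(a)$ has rank at most $n_a$. If $n_a<v$, then $a$ is a root of $\det M(T)$ of multiplicity at least $v-n_a$. Consequently,
\[
\sum_{a\in\F_q}(v-n_a)\le v(v-1),
\]
and so $W\ge qv-v(v-1)=v(q+1-v)$. \hfill$\blacksquare$

\end{document}
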